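\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\boldsymbol{x}}

\title{Kusner's conjecture: The linear bound from the binomial series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ge, Xu and Zhou proved that an equilateral set in $\ell_p^n$ has at most
$(2k+1)n+1$ points whenever $k\ge0$ is an integer and $p\in[4k+2,4k+4]$. The case
$k=0$ is Kusner's conjecture for $2\le p\le4$. We give a self-contained proof of
the full theorem in about a page. It consists of the substitution $x=\cot\theta$,
the binomial series for $(1-\cos2\theta)^{p/2}$, and a count of unknowns in one
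linear system. It uses no integral representation and no approximation, and it
treats all $k$ and all $p$ in the closed interval at once.
\end{abstract}

\section{Introduction}

A set in a normed space $X$ is \emph{equilateral} if its pairs of distinct points
all lie at one and the same distance. We write $e(X)$ for the largest size of such
a set, and $\ell_p^n$ for $\R^n$ with the norm
$\|\bx\|_p=(\sum_{t=1}^n|x_t|^p)^{1/p}$.

\subsection{Kusner's conjecture}

For $1<p<\infty$, one can add a point of the line spanned by $(1,\dots,1)$ to the
standard basis and keep it equilateral, so $e(\ell_p^n)\ge n+1$. One of Kusner's
questions, published by Guy~\cite{Guy}, asks whether this is best possible.

\begin{conj}[Kusner]
If $1<p<\infty$ and $n\ge1$, then $e(\ell_p^n)=n+1$.
\end{conj}

The case $p=2$ is classical. Swanepoel~\cite{Swa04} settled $p=4$, found
counterexamples for every $1<p<2$, and proved
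$e(\ell_p^n)\le(2\lceil p/4\rceil-1)n+1$ for even integers $p$. Alon and
Pudl\'ak~\cite{AP} obtained the bound $O_p(n^{(2p+2)/(2p-1)})$ for all $p\ge1$, and
$O_p(n\log n)$ for odd integers $p$. In 2026, Ge, Xu and Zhou~\cite{GXZ} extended
Swanepoel's bound from the even integers to whole intervals. Their main theorem is
the subject of this note.

\begin{theorem}[Ge, Xu and Zhou~\cite{GXZ}]\label{thm:main}
For all integers $k\ge0$ and $n\ge1$ and every real $p$ with $4k+2\le p\le4k+4$,
\[
e(\ell_p^n)\le(2k+1)n+1 .
\]
\end{theorem}

In particular, the conjecture is true for $2\le p\le4$, and these are now known to
be the only exponents for which it holds in every dimension. Chalmers~\cite{Cha}
found a counterexample at $p=5$, and Xiong~\cite{Xio} found one for each $p>4$.
Chalmers and Ziegler~\cite{CZ} then showed that $e(\ell_p^n)\ge(1+c_p)n$ for $p>4$
and large $n$, where $c_p>0$.

\subsection{The new proof and earlier work}

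The proof in~\cite{GXZ} begins with a singular integral formula for $|x|^p$. This
shows that the form $\sum a_ia_j|y_i-y_j|^p$ is nonnegative when the moments
$\sum a_iy_i^r$ vanish for $0\le r\le2k+1$, an inequality that also belongs to the
theory of conditionally positive definite functions; see Micchelli~\cite{Mic}. An
induction on moments then builds a polynomial correction to $|x-y|^p$. The
polynomial is approximated using cosines, whose coefficients have signs governed by
an inverse Vandermonde matrix, and a perturbed rank comparison ends the argument.
One can shorten this by imposing the moment conditions directly in every
coordinate. That route still needs the singular integral, with its convergence and
the sign of its constant, and a separate step for the endpoints, where it diverges.

Our proof does without the moment inequality altogether. We move each coordinate
from the line to the circle. There the kernel is $(1-\cos2\theta)^{p/2}$, and all
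the information needed is in the signs of the binomial coefficients
$\binom{p/2}{r}$. The point at infinity of the line supplies one free unknown per
coordinate, and this gives the constant $2k+1$.

Several ingredients have earlier sources. Working coordinate by coordinate, and
paying two dimensions for each cosine of the wrong sign, is the strategy
of~\cite{GXZ}. Testing the distance matrix on a solution of a linear system is a
standard device. It appears in Swanepoel's second proof for $p=4$~\cite{Swa14},
which follows an argument of B\'ar\'any, and in~\cite{CZ}. The positive
definiteness of powers of the cosine goes back at least to Schoenberg~\cite{Sch}.
Stereographic projection is classical, and adding a point at infinity amounts to
bordering a distance matrix by ones, as in the Cayley--Menger determinant. The
signs of the eigenvalues of $(|y_i-y_j|^p)$ were studied by Dyn, Goodman and
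Micchelli~\cite{DGM}; see~\cite{BJ,Jai} for related matrices, including
trigonometric ones. We therefore claim no novelty for the one-dimensional
positivity in itself. The contribution is the short route to
Theorem~\ref{thm:main}, which uses no result from these papers. Finally, Chalmers
has proved an extension theorem for equilateral sets in subspaces of $L_p$ with
$2\le p\le4$. We know that work only from its description in~\cite{Cha}, and have
not compared the methods.

\section{The linear bound for \texorpdfstring{$p\in[4k+2,4k+4]$}{p in [4k+2,4k+4]}}

Fix an integer $k\ge0$ and $p\in[4k+2,4k+4]$. We write $\ii=\sqrt{-1}$,
$[n]=\{1,\dots,n\}$, and
\[
H:=\{1,3,\dots,2k+1\}.
\]

\subsection{The tool}

We need a single inequality on the circle.

\begin{lemma}\label{lem:circle}
Let $b_0,\dots,b_m$ and $\theta_0,\dots,\theta_m$ be real numbers such that
$\sum_{j=0}^m b_je^{2\ii h\theta_j}=0$ for every $h\in H$. Then
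\[
\sum_{i,j=0}^m b_ib_j\,|\sin(\theta_i-\theta_j)|^p\ge0 .
\]
\end{lemma}

\subsection{Outline of the proof}

For an equilateral set, the form $\sum a_ia_j\|\bx_i-\bx_j\|_p^p$ is negative
whenever $\sum a_i=0$ and the $a_i$ are not all zero. After the substitution
$x=\cot\theta$, Lemma~\ref{lem:circle} makes the contribution of a coordinate
nonnegative, at the price of $2k+2$ real linear equations. The angle $\theta=0$
corresponds to no real $x$, and a weight placed there does not change the form.
Each coordinate thus adds $2k+2$ equations and one unknown. With more than
$(2k+1)n+1$ points the system has a nonzero solution, which is a contradiction.

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $\ell_p^n$ contains $m=(2k+1)n+2$ equilateral points
$\bx_1,\dots,\bx_m$, and scale their common distance to $1$. For $i\in[m]$ and
$t\in[n]$, write the $t$-th coordinate of $\bx_i$ as
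\[
x_{i,t}=\cot\theta_{i,t},\qquad 0<\theta_{i,t}<\pi,
\]
and put $\theta_{0,t}:=0$. Take $m+n$ real unknowns $a_1,\dots,a_m$ and
$b_{0,1},\dots,b_{0,n}$, and set $b_{i,t}:=a_i/(\sin\theta_{i,t})^p$ for $i\in[m]$.
Consider the homogeneous linear system
\begin{equation}\label{eq:system}
\sum_{j=1}^m a_j=0,
\qquad
\sum_{j=0}^m b_{j,t}\,e^{2\ii h\theta_{j,t}}=0
\quad(h\in H,\ t\in[n]).
\end{equation}
Taking real and imaginary parts, we have $(2k+2)n+1$ real equations in
$m+n=(2k+2)n+2$ unknowns, so there is a nonzero solution. In it some $a_j$ is
nonzero, since otherwise the equations with $h=1$ would give $b_{0,t}=0$ for all
$t$ as well.

Since $\cot\alpha-\cot\beta=\sin(\beta-\alpha)/(\sin\alpha\sin\beta)$ and
$\theta_{0,t}=0$, for $i,j\in[m]$ we have
\[
b_{i,t}b_{j,t}\,|\sin(\theta_{i,t}-\theta_{j,t})|^p=a_ia_j\,|x_{i,t}-x_{j,t}|^p,
\qquad
b_{0,t}b_{j,t}\,|\sin(\theta_{0,t}-\theta_{j,t})|^p=b_{0,t}\,a_j .
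\]
Hence Lemma~\ref{lem:circle} gives, for every $t\in[n]$,
\[
0\le\sum_{i,j=0}^m b_{i,t}b_{j,t}\,|\sin(\theta_{i,t}-\theta_{j,t})|^p
=\sum_{i,j=1}^m a_ia_j\,|x_{i,t}-x_{j,t}|^p+2b_{0,t}\sum_{j=1}^m a_j .
\]
The last term is zero by~\eqref{eq:system}. Summing over $t$, we obtain
\[
0\le\sum_{i,j=1}^m a_ia_j\,\|\bx_i-\bx_j\|_p^p
=\Bigl(\sum_{j=1}^m a_j\Bigr)^2-\sum_{j=1}^m a_j^2
=-\sum_{j=1}^m a_j^2<0,
\]
a contradiction. \qed

\subsection{Proof of the tool}

\begin{proof}[Proof of Lemma~\ref{lem:circle}]
Put $s:=p/2\in[2k+1,2k+2]$. Since $s>0$, the binomial series
\[
(1-z)^s=\sum_{r=0}^\infty c_rz^r,
\qquad
c_r=(-1)^r\binom sr=\frac{(0-s)(1-s)\cdots(r-1-s)}{r!},
\]
is valid on the closed interval $-1\le z\le1$. In the numerator of $c_r$, the first
$\min\{r,2k+2\}$ factors are nonpositive and the others are nonnegative. Therefore
$c_r\ge0$ unless $r\in H$.

For an integer $h$, let $B(h):=\sum_j b_je^{2\ii h\theta_j}$. The $b_j$ are real,
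so $B(-h)=\overline{B(h)}$ and
$\sum_{i,j}b_ib_je^{2\ii h(\theta_i-\theta_j)}=|B(h)|^2$. Now
\[
2^s|\sin\theta|^p=(1-\cos2\theta)^s
=\sum_{r=0}^\infty c_r\Bigl(\frac{e^{2\ii\theta}+e^{-2\ii\theta}}2\Bigr)^r
=\sum_{r=0}^\infty\frac{c_r}{2^r}\sum_{l=0}^r\binom rl e^{2\ii(r-2l)\theta}.
\]
Substituting $\theta=\theta_i-\theta_j$, multiplying by $b_ib_j$ and summing gives
\[
2^s\sum_{i,j=0}^m b_ib_j\,|\sin(\theta_i-\theta_j)|^p
=\sum_{r=0}^\infty\frac{c_r}{2^r}\sum_{l=0}^r\binom rl\,|B(r-2l)|^2 .
\]
If $r\notin H$, the $r$-th term is nonnegative because $c_r\ge0$. If $r\in H$, then
$|r-2l|\in H$ for all $0\le l\le r$, so the $r$-th term vanishes by hypothesis.
\end{proof}

\section{Concluding remarks}

For $k=0$ the system~\eqref{eq:system} is especially simple. The real parts only
determine the $b_{0,t}$, and what remains is
\[
\sum_{j=1}^m a_j=0,
\qquad
\sum_{j=1}^m a_j\,x_{j,t}\,(1+x_{j,t}^2)^{p/2-1}=0\quad(t\in[n]).
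\]
So for $2\le p\le4$, applying the map $x\mapsto x(1+x^2)^{p/2-1}$ to every
coordinate turns an equilateral set into an affinely independent one. At $p=2$ the
map is the identity, and we recover the familiar Euclidean argument.

The range of $p$ entered only through the signs of the $c_r$, and this explains why
alternate intervals occur in Theorem~\ref{thm:main}. If $4k<p<4k+2$, then $c_r<0$
for every $r\ge2k+1$, so the same argument would need infinitely many equations per
coordinate. For these exponents, with $p\ge1$, Ge, Xu and Zhou~\cite{GXZ} prove the
bound $O_p(n\log(2n))$ by another method. We do not address that result or their
results on the torus, and we leave open the following question of theirs.

\begin{ques}[\cite{GXZ}]
Does $e(\ell_p^n)=O_p(n)$ hold for every fixed $p\ge1$ in an interval $(4k,4k+2)$?
\end{ques}

\end{document}
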